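# A SHORT PROOF OF SCHOUTENS' THEOREM ON EXISTENTIALLY CLOSED ARTINIAN LOCAL RINGS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Schoutens proved that an Artinian local ring is existentially closed among those of length at most $l$ if and only if it is Gorenstein, has length $l$ and has an algebraically closed residue field. We give a short, self-contained proof which treats equal and mixed characteristic together. Its main step compares two extensions of a Gorenstein ring through a minimal subalgebra of their fibre product. No Witt vectors, Cohen rings or flatness are needed.

## 0. INTRODUCTION

Hilbert's Nullstellensatz says that a finite system of equations and inequations over an algebraically closed field is solvable in that field as soon as it is solvable in a larger one. Fields are the Artinian local rings of length one, so it is natural to ask which rings play the same role when all lengths up to $l$ are allowed. SCHOUTENS gave the answer in [**Sch 1**, Theorem 3.8]: *an Artinian local ring of length at most $l$ is existentially closed in the class of all such rings if and only if it is Gorenstein, its length is $l$ and its residue field is algebraically closed.*

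The harder half is that these conditions suffice. In [**Sch 1**], a system over the ring is translated into a system over the residue field. This is done once in equal characteristic, with monomial bases, and again in mixed characteristic, with Witt bases. In the second case the coordinates are not additive, and polynomials have to be expanded term by term. I know of no other published proof. One could shorten the argument by quoting the uniqueness of scalar extensions of complete local rings (see [**EGA**, $0_{\mathrm{IV}}$, §19.7] or [**Sch 2**]), but that moves the work into the theory of formal smoothness or of Cohen rings.

The proof below uses no coordinates. Let $R$ satisfy the three conditions, and let $S$ and $S'$ be Artinian local extensions of $R$ of length at most $l$ with the same algebraically closed residue field $\lambda$. The Gorenstein condition forces both to have length $l$. Take a minimal $R$-subalgebra $D$ of $S\times_\lambda S'$ which still maps onto $\lambda$. It maps onto both factors, and minimality forces it to have length at most $l$. Hence $S\cong D\cong S'$. Applying this to two large elementary extensions proves the theorem. The only ring in which we need a coefficient field is $D/\mathfrak mD$, where $\mathfrak m$ is the maximal ideal of $R$. That ring contains a field whatever the characteristic of $R$, and so mixed characteristic needs no separate treatment.

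Section 1 shows that the conditions are necessary, using one explicit extension for each. The first two extensions are those of [**Sch 1**, (1.6)]. The third replaces a model-theoretic argument of that paper and also repairs a gap in it, which is explained in section 4. Section 2 constructs the isomorphism, and section 3 deduces the theorem **(3.1)** and model completeness.

Several other ingredients have earlier sources. Lemma **(2.1)** is the chain argument which opens the proof of [**Sch 1**, (3.4)], with the required fact on annihilators proved rather than quoted. Lemma **(2.2)** is the easiest case of COHEN's theorem on coefficient fields [**Coh**], with its textbook proof. The statement of **(2.3)** is a special case of the uniqueness result mentioned above; what is offered here is its direct proof. Subalgebras such as $D$ are relatives of the inertial subalgebras and coefficient rings of AZUMAYA [**Azu**] and CLARK [**Cla**], and passing to a minimal subobject with a given image is the familiar device behind essential surjections (compare [**Schl**, §1]). Proving model completeness through isomorphisms of large models is standard; see [**AJ**] for the model theory of Cohen rings.

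### 0.0. Definitions and Notations.

#### Logic

We work in the language of rings and fix $l\geq 1$. A model $R$ of a theory is *existentially closed* if every existential sentence with parameters in $R$ which is true in some model containing $R$ is true in $R$. Three classical facts are used without proof.

(L1) Every model of a $\forall_2$-theory embeds in an existentially closed model of that theory [**Hod**, §8.2].

(L2) An infinite ring has an elementary extension of every larger cardinality (LÖWENHEIM–SKOLEM, [**Hod**, §6.1]).

(L3) If $\kappa$ is an infinite field, then any two algebraically closed extensions of $\kappa$ of the same cardinality $\theta>|\kappa|$ are isomorphic over $\kappa$ (STEINITZ; both have transcendence degree $\theta$).

#### Commutative Algebra

Rings are commutative with identity. We write $(R,\mathfrak m,\kappa)$ for a local ring with its maximal ideal and residue field, and a bar for reduction modulo the maximal ideal. A ring with a nilpotent maximal ideal is local.

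Let $(R,\mathfrak m,\kappa)$ be Artinian, of length $h=\ell(R)$. It has a composition series

$$(0.0.1)\qquad 0=\mathfrak a_0\subsetneq\mathfrak a_1\subsetneq\dots\subsetneq\mathfrak a_h=R,\qquad \mathfrak a_i=\mathfrak a_{i-1}+x_iR,\qquad \mathfrak m x_i\subset\mathfrak a_{i-1},$$

in which $\mathfrak a_{h-1}=\mathfrak m$ and each factor is isomorphic to $\kappa$. Hence $\mathfrak m^h=0$ and $|R|=|\kappa|^h$. Since $\mathfrak m$ is the set of nilpotent elements, every homomorphism of Artinian local rings induces an embedding of residue fields. The *socle* $\operatorname{Soc}R=\operatorname{Ann}_R(\mathfrak m)$ is a non-zero vector space over $\kappa$, and $R$ is *Gorenstein* if this space has dimension one.

We call an $R$-algebra $A$ *unramified* if $A/\mathfrak mA$ is a field. No condition is put on this extension of $\kappa$.

**0.1. Lemma.** *Let $(R,\mathfrak m,\kappa)$ be an Artinian local ring and $A$ an unramified $R$-algebra. Then $A$ is Artinian local with maximal ideal $\mathfrak mA$, and $\ell(A)\leq\ell(R)$.*

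*Proof.* The ideal $\mathfrak mA$ is maximal and nilpotent, so $A$ is local. Extend the chain (0.0.1) to $A$. Each quotient $\mathfrak a_iA/\mathfrak a_{i-1}A$ is generated by $x_i$ and killed by $\mathfrak mA$, so it has length at most one. ∎

## 1. Existentially Closed Artinian Local Rings

**1.1. Proposition.** *The Artinian local rings of length at most $l$ are the models of a finite $\forall_2$-theory $\mathcal A\mathfrak{rt}_l$.*

*Proof.* A ring is local if and only if $0\neq1$ and, for every $x$, one of $x$ and $1-x$ has an inverse. This is a $\forall_2$-condition. Add the sentence

$$(1.1.1)\qquad (\forall \boldsymbol x_0,\dots,\boldsymbol x_l)(\exists \boldsymbol y_0,\dots,\boldsymbol y_{l-1})\ \bigvee_{i=0}^{l}\Big[\boldsymbol x_i=\sum_{j<i}\boldsymbol y_j\boldsymbol x_j\Big].$$

It fails exactly when there are $x_0,\dots,x_l$ none of which lies in the ideal generated by its predecessors. Such elements exist exactly when there is a chain of ideals with $l+1$ strict inclusions. ∎

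**1.2. Theorem.** *If $(R,\mathfrak m,\kappa)$ is an existentially closed model of $\mathcal A\mathfrak{rt}_l$, then*

(i) *$\kappa$ is algebraically closed;*

(ii) *$R$ is Gorenstein;*

(iii) *$\ell(R)=l$.*

*Proof.* (i). Let $P\in R[T]$ be a monic lifting of a monic irreducible polynomial $\bar P\in\kappa[T]$. The algebra $R[T]/(P)$ is non-zero and free over $R$, so it contains $R$. It is unramified, so it is a model of $\mathcal A\mathfrak{rt}_l$ by **(0.1)**. As $P$ has a root there, it has one in $R$. Thus $\bar P$ has a root in $\kappa$.

(ii). Suppose that $a,b\in\operatorname{Soc}R$ are linearly independent over $\kappa$. Let $A$ be the localisation of $R[T]$ at the prime $\mathfrak mR[T]$. Since $A/\mathfrak mA=\kappa(T)$, it is a model of $\mathcal A\mathfrak{rt}_l$ by **(0.1)**. Put $S=A/(a-bT)$.

We check that $R\to S$ is injective. If $c$ lies in the kernel, then

$$cg=(a-bT)f$$

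for some $f,g\in R[T]$ with $\bar g\neq0$. Some coefficient of $g$ is a unit, so $c=ua+vb$ with $u,v\in R$. Therefore $a(ug-f)+b(vg+Tf)=0$. By the independence of $a$ and $b$, we get $\bar u\bar g=\bar f$ and $\bar v\bar g=-T\bar f$ in $\kappa[T]$. So $(\bar v+\bar uT)\bar g=0$, which gives $\bar u=\bar v=0$ and $c=0$.

Thus $S$ contains $R$, and it is a model because it is a non-zero quotient of $A$. The equation $a=bT$ is solvable in $S$, hence in $R$. This contradicts the independence of $a$ and $b$.

(iii). Suppose that $\ell(R)<l$. If $R$ is a field, let $\eta=0$. Otherwise let $\eta$ be a non-zero element of the socle. In both cases $\eta\in\mathfrak m$ and $\mathfrak m\eta=0$. Put

$$S=R[T]/(T^2-\eta,\ \mathfrak mT).$$

In $R[T]/(T^2-\eta)=R\oplus RT$, the submodule $\mathfrak mT$ is already an ideal, because $\mathfrak m\eta=0$. So $S=R\oplus\kappa T$ as an $R$-module. In particular $R\subset S$ and $\ell(S)\leq\ell(R)+1\leq l$. The ideal $(\mathfrak m,T)$ of $S$ is nilpotent with quotient $\kappa$, so $S$ is a model.

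The conditions

$$t\neq0,\qquad t^2=\eta,\qquad \mathfrak mt=0$$

form a finite system, since $\mathfrak m$ is finitely generated. They are satisfied by $T\in S$, hence by some $t\in R$. From $t^2\in\mathfrak m$ we get $0\neq t\in\mathfrak m$. So $R$ is not a field, and $\eta\neq0$. But $\eta=t^2\in\mathfrak mt=0$, a contradiction. ∎

## 2. Extensions of a Gorenstein Ring

**2.1. Lemma.** *Let $(R,\mathfrak m,\kappa)$ be an Artinian local Gorenstein ring of length $l$, and let $S$ be a model of $\mathcal A\mathfrak{rt}_l$ containing $R$. Then $S$ is unramified over $R$ and has length $l$.*

*Proof.* Take a composition series (0.0.1) of $R$ and consider the chain

$$R=\operatorname{Ann}_R(\mathfrak a_0)\supset\operatorname{Ann}_R(\mathfrak a_1)\supset\dots\supset\operatorname{Ann}_R(\mathfrak a_l)=0.$$

Since $\mathfrak mx_i\subset\mathfrak a_{i-1}$, multiplication by $x_i$ maps $\operatorname{Ann}_R(\mathfrak a_{i-1})$ into $\operatorname{Soc}R$. Its kernel is $\operatorname{Ann}_R(\mathfrak a_i)$. So each of the $l$ successive quotients has length at most one. Their lengths add up to $l$, so none is zero.

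Hence some $b_i\in R$ kills $\mathfrak a_{i-1}$ but not $x_i$. Then $b_i$ kills $\mathfrak a_{i-1}S$, whereas $b_ix_i\neq0$ in $S$. It follows that

$$0=\mathfrak a_0S\subsetneq\mathfrak a_1S\subsetneq\dots\subsetneq\mathfrak a_{l-1}S=\mathfrak mS\subsetneq S.$$

As $\ell(S)\leq l$, this is a composition series. So $\ell(S)=l$ and $\mathfrak mS$ is maximal. ∎

**2.2. Lemma.** *Let $A$ be an Artinian local algebra over a perfect field $\kappa$, with perfect residue field $\lambda$. Then some subfield of $A$ contains $\kappa$ and maps onto $\lambda$.*

*Proof.* If $\kappa$ has characteristic $p>0$, let $q\geq\ell(A)$ be a power of $p$. The kernel of the ring endomorphism $a\mapsto a^q$ is the maximal ideal, so its image is a field. This field contains $\kappa^q=\kappa$ and maps onto $\lambda^q=\lambda$.

In characteristic zero, use ZORN's lemma to choose a maximal subfield $K$ of $A$ containing $\kappa$, and view $\lambda$ as an extension of $K$. Let $a\in A$. If $\bar a$ were transcendental over $K$, every non-zero polynomial over $K$ would take a unit value at $a$, and $K(a)$ would be a larger subfield of $A$. So $\bar a$ has a minimal polynomial $f$ over $K$, and $f'(a)$ is a unit. Replacing $a$ by $a-f(a)/f'(a)$ preserves $\bar a$ and replaces the nilpotent element $f(a)$ by a multiple of its square. After finitely many such steps, $f(a)=0$. Then $K[a]$ is a field, so $a\in K$. Thus $K$ maps onto $\lambda$. ∎

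**2.3. Proposition.** *Let $(R,\mathfrak m,\kappa)$ be an Artinian local ring of length $l$ with $\kappa$ perfect. Let $S$ and $S'$ be unramified $R$-algebras of length $l$ whose residue fields are perfect and isomorphic over $\kappa$. Then $S$ and $S'$ are isomorphic as $R$-algebras.*

*Proof.* Identify both residue fields with one extension $\lambda$ of $\kappa$, and form the $R$-algebra

$$E=\{(s,s')\in S\times S'\mid \bar s=\bar s'\}.$$

Call an $R$-subalgebra $D\subset E$ *full* if the map $D\to\lambda\colon(s,s')\mapsto\bar s$ is surjective. For example, $E$ is full. We make three observations about a full subalgebra $D$.

(a) *Both projections $D\to S$ and $D\to S'$ are surjective.* The image $B$ of $D$ in $S$ is an $R$-submodule which maps onto $\lambda=S/\mathfrak mS$. So $S=B+\mathfrak mS$, and by iteration $S=B+\mathfrak m^lS=B$. The same applies to $S'$.

(b) *$D$ is Artinian local with residue field $\lambda$.* The kernel of $D\to\lambda$ is nilpotent, so $D$ is local. By (a), the $D$-module $S\times S'$ has length $2l$, and $D$ is a submodule of it.

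(c) *If $D'\subsetneq D$ is also full, then $\ell(D')<\ell(D)$.* The composition factors of $D$ are copies of $\lambda$, and these remain simple over $D'$. So $D$ has length $\ell(D)$ as a $D'$-module, and $D'$ is a proper submodule.

Now choose a full $D$ of least length. The quotient $D/\mathfrak mD$ is an Artinian local $\kappa$-algebra with residue field $\lambda$. By **(2.2)**, it has a subfield $K$ which contains $\kappa$ and maps onto $\lambda$. The preimage of $K$ in $D$ is then a full $R$-subalgebra, so it equals $D$ by (c). This means that $D/\mathfrak mD=K$ is a field, and **(0.1)** gives $\ell(D)\leq l$. Since $S$ and $S'$ have length $l$, both surjections in (a) are isomorphisms. ∎

## 3. Model Completeness

**3.1. Theorem** (SCHOUTENS)**.** *A model of $\mathcal A\mathfrak{rt}_l$ is existentially closed if and only if it is Gorenstein, has length $l$ and has an algebraically closed residue field.*

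*Proof.* Necessity is **(1.2)**. Conversely, let $(R,\mathfrak m,\kappa)$ have the three properties, and let $\varphi$ be an existential sentence over $R$ which holds in a model $S\supset R$. Enlarging $S$ preserves $\varphi$. So by **(1.1)**, (L1) and **(1.2)**, we may assume that the residue field of $S$ is algebraically closed.

Both rings are infinite. Fix a cardinal $\theta>|S|$. By (L2), there are elementary extensions $R^*$ of $R$ and $S^*$ of $S$ of cardinality $\theta$. They are models of $\mathcal A\mathfrak{rt}_l$ containing $R$. Their residue fields are algebraically closed, because in a model of $\mathcal A\mathfrak{rt}_l$ this property is expressed by the sentences

$$(3.1.1)\qquad(\forall\boldsymbol a_1,\dots,\boldsymbol a_d)(\exists\boldsymbol y)\big[(\boldsymbol y^d+\boldsymbol a_1\boldsymbol y^{d-1}+\dots+\boldsymbol a_d)^l=\mathbf 0\big],\qquad d\geq1.$$

Both residue fields have cardinality $\theta$ (see **(0.0)**), so they are isomorphic over $\kappa$ by (L3).

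By **(2.1)**, the $R$-algebras $R^*$ and $S^*$ are unramified of length $l$. By **(2.3)**, they are isomorphic over $R$. Thus

$$R\preceq R^*\cong_R S^*\succeq S,$$

and $R$ and $S$ satisfy the same sentences with parameters in $R$. In particular, $\varphi$ holds in $R$. ∎

**3.2. Corollary.** *The rings described in **(3.1)** are the models of a model-complete theory $\mathcal G\mathfrak{or}_l$. Every model of $\mathcal A\mathfrak{rt}_l$ embeds in one of them, so $\mathcal G\mathfrak{or}_l$ is the model-companion of $\mathcal A\mathfrak{rt}_l$.*

*Proof.* To $\mathcal A\mathfrak{rt}_l$ add the sentences (3.1.1), the negation of (1.1.1) for $l-1$, and the sentence saying that some non-zero element is a multiple of every non-zero element. The last one expresses the Gorenstein property, since every non-zero ideal contains a non-zero element of the socle. If $R\subset S$ are models of the resulting theory, the proof of **(3.1)** applies without enlarging $S$ and gives $R\preceq S$. The statement on embeddings follows from (L1) and **(1.2)**. ∎

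## 4. A Counterexample for Fixed Length

The proof of **(1.2)**(iii) in [**Sch 1**] relies on the assertion, made in (1.4) of that paper, that the Artinian local rings of length *exactly* $l$ also form a $\forall_2$-elementary class. A $\forall_2$-elementary class is closed under unions of chains, and the following example shows that this fails for $l=3$. The theorem is unaffected, since the proof given above does not use the assertion.

**Counterexample.** Let $u_1,u_2,\dots$ be indeterminates, let $K_n=\mathbb Q(u_1,\dots,u_n)$, and let $K$ be the union of the $K_n$. Each ring $R_n=K_n[X,Y]/(X,Y)^2$ has length three. Extend the inclusion $K_n\subset K_{n+1}$ to a homomorphism

$$R_n\to R_{n+1},\qquad X\mapsto X,\quad Y\mapsto u_{n+1}X.$$

It is injective, because $1$ and $u_{n+1}$ are linearly independent over $K_n$. Its image lies in the subring $K_{n+1}[X]/(X^2)$. The union of the chain is therefore $K[X]/(X^2)$, which has length two.
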